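\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rd}{\R^d}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}

\title[Length of differentiability sets]{The length of the differentiability set of a Zygmund function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The second differences of a real function $f$ of $d$ variables are
$$\Delta_2f(x,h)=f(x+h)+f(x-h)-2f(x).$$
A bounded continuous function on $\Rd$ belongs to the Zygmund class $\Lambda_*(\Rd)$ when
$$\|f\|_*=\sup_{x\in\Rd,\ h\neq0}\frac{|\Delta_2f(x,h)|}{|h|}<\infty ,$$
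and to the small Zygmund class $\lambda_*(\Rd)$ when, in addition, this quotient tends to $0$ with $h$, uniformly in $x$. Both are Banach spaces under the norm $\|f\|_\infty+\|f\|_*$. If $\Delta_2f(x,h)=o(|h|)$ at each point $x$, with no uniformity, then $f$ is called smooth in the sense of Zygmund \cite{Z}. We write $D(f)$ for the set of points at which $f$ is differentiable, and
$$E(f)=\Big\{x:\ \limsup_{h\to0}\frac{|f(x+h)-f(x)|}{|h|}<\infty\Big\}\supset D(f).$$

The Weierstrass function $\sum 2^{-n}\cos(2^nx)$ belongs to $\Lambda_*(\R)$ and, as Hardy showed \cite{Ha}, it has a finite derivative at no point. Lacunary series also provide functions in $\lambda_*(\R)$ for which $E(f)$ has zero length. In the opposite direction, a classical remark of Rajchman and Zygmund is that a smooth function is differentiable at its local extrema, so that $D(f)$ is dense if $f$ is continuous and smooth. See \cite{Z}. The following much deeper result is due to Makarov \cite{Ma1,Ma2} for $d=1$ and to Donaire, Llorente and Nicolau \cite{DLN1} for $d\ge2$.

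\begin{thmA}[Makarov; Donaire, Llorente and Nicolau]\

(a) If $f\in\Lambda_*(\Rd)$, then $\dim E(f)\ge1$.

(b) If $f\in\lambda_*(\Rd)$, then $\dim D(f)\ge1$.
\end{thmA}

Here $\dim$ is Hausdorff dimension. The bound $1$ cannot be raised \cite[Theorem~2]{DLN1}, although $\dim E(f)=d$ for many series of Weierstrass type \cite{DLN2}. What Theorem~A leaves open is the size of these sets at the critical dimension, that is, their length $H^1$. It is suggested at the end of Section~4 of \cite{DLN1} that, as on the line, there should be functions in $\lambda_*(\Rd)$ with $H^1(E(f))=0$.

Our first result shows that no such function exists when $d\ge2$. It also shows that the second differences need not be controlled uniformly, and that only a lower bound for them matters. Put
$$Sf(x)=\liminf_{h\to0}\frac{\Delta_2f(x,h)}{|h|}.$$

\begin{thm}\label{teo1}
Let $d\ge2$ and let $f$ be a continuous real function on a nonempty open set $U\subset\Rd$.

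(a) If $Sf(x)>-\infty$ for every $x\in U$, in particular if $f\in\Lambda_*(\Rd)$, then $E(f)$ has infinite length.

(b) If $Sf(x)\ge0$ for every $x\in U$, in particular if $f\in\lambda_*(\Rd)$ or if $f$ is smooth in the sense of Zygmund, then $D(f)$ does not have $\sigma$-finite length.
\end{thm}

Since $f$ may be restricted to any open subset of $U$, the conclusions hold inside every ball contained in $U$. Length is also known to appear in a related problem: if $f$ is differentiable everywhere, a nonempty preimage of an open set under $\nabla f$ has positive length. This is a theorem of Buczolich, see \cite{HMWZ}.

The proof of Theorem~A in \cite{DLN1} rests on a stopping time argument for discrete gradients. We argue differently. Given a finite measure $\nu$, we look for a point of $D(f)$ at which the linear density of $\nu$ vanishes. The point is found by alternating two moves. The first one passes from a ball to a much smaller ball, and it lowers the linear density of $\nu$ by a large factor because $d>1$. The second one uses the monotone function $t\mapsto\max\{f(z):|z-a|\le t\}$ to reach either a local maximum of $f$ or a point of differentiability. It restores the flatness of $f$ and it raises the density only by a bounded factor.

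Both parts of Theorem~\ref{teo1} are optimal, even within the Zygmund classes. By a gauge we mean a continuous nondecreasing function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$, and $H^\varphi$ is the associated Hausdorff measure.

\begin{thm}\label{teo2}
Let $d\ge2$.

(a) There is a function $F\in\Lambda_*(\Rd)$ such that $E(F)$ is contained in a countable union of straight lines.

(b) Let $\varphi$ be a gauge with $\liminf_{t\to0}\varphi(t)/t=0$. Then $H^\varphi(E(f))=0$ for all $f$ in a dense $G_\delta$ subset of $\lambda_*(\Rd)$.
\end{thm}

The two theorems together decide the problem for every Hausdorff measure.

\begin{cor}
Let $d\ge2$ and let $\varphi$ be a gauge. The following are equivalent.
\begin{enumerate}[(a)]
\item $H^\varphi(E(f))>0$ for every $f\in\Lambda_*(\Rd)$.
\item $H^\varphi(D(f))>0$ for every $f\in\lambda_*(\Rd)$.
\item $\liminf_{t\to0}\varphi(t)/t>0$.
\end{enumerate}
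\end{cor}

The function $F$ is a series in which the gradient of each term is almost orthogonal to the gradient of the preceding partial sum. This idea is taken from \cite[Section~4]{DLN1}, whose authors thank Preiss in connection with their example. What is new here is the use of piecewise affine terms in general position, which confines the exceptional set to countably many lines. Part (b) then follows by a category argument.

One remark in \cite{DLN1} has to be corrected. At the end of Section~4 (we refer throughout to the arXiv version) it is stated that for the function $f\in\lambda_*(\Rd)$ built there, $E(f)$ has $\sigma$-finite length. This is incompatible with Theorem~\ref{teo1}(b). The statement is derived from bounds, uniform in $k$, for coverings of certain sets $A_k$, but such bounds do not control the size of $\limsup A_k$. The existence of $f\in\lambda_*(\Rd)$ with $\dim E(f)=1$ is not in doubt, and it is recovered by taking $\varphi(t)=t/\log(1/t)$ near $0$ in Theorem~\ref{teo2}(b). Our proofs use no result from \cite{DLN1}.

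Section~2 collects the facts about measures that we need. Theorems~\ref{teo1} and~\ref{teo2} are proved in Sections~3 and~4. In Section~5 we show that the orthogonal projections of $E(f)$ and $D(f)$ are also large, and that Makarov's theorem on the line holds under the pointwise hypotheses of Theorem~\ref{teo1}.

Throughout, $B(x,r)$ is a closed ball, $\lambda B$ is the ball concentric with $B$ whose radius is $\lambda$ times that of $B$, and $\osc_Bf=\max_Bf-\min_Bf$. Lebesgue measure on $\R$ is denoted by $m$. Constants $C$ depend only on $d$ and on the exponent $\alpha$ fixed below, and need not be the same at each occurrence.

\section{Hausdorff measures and densities}

In Sections~2 and~3 the dimension is any integer $d\ge1$, and we fix an exponent $\alpha$ with
$$0<\alpha\le1,\qquad \alpha<d .$$
Theorem~\ref{teo1} corresponds to $\alpha=1$. The case $d=1$, $\alpha<1$ is used in Section~5. Let $H^\alpha$ be the Hausdorff measure defined by the sums $\sum(\diam A_j)^\alpha$. For a finite positive Borel measure $\nu$ on $\Rd$, put
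$$\Theta(\nu,x)=\limsup_{r\to0}\frac{\nu(B(x,r))}{r^\alpha}.$$

\begin{lem}\label{lema1}
Let $A\subset\Rd$. If $H^\alpha(A)<\infty$, there is a finite measure $\nu$ with $\Theta(\nu,x)\ge1$ for every $x\in A$. If $A$ is $\sigma$-finite for $H^\alpha$, there is a finite measure $\nu$ with $\Theta(\nu,x)>0$ for every $x\in A$.
\end{lem}

\begin{proof}
Let $H^\alpha(A)<\infty$. After enlarging $A$ we may suppose that it is a Borel set. Let $\nu_0$ be the restriction of $H^\alpha$ to $A$. The upper density theorem \cite[Theorem~6.2]{Mat} states that $\Theta(\nu_0,x)\ge1$ for all $x\in A\setminus Z$, where $H^\alpha(Z)=0$. For each $n\ge1$ cover $Z$ by balls $B(z_{n,j},r_{n,j})$ with $\sum_jr_{n,j}^\alpha\le2^{-n}$. Then $\nu=\nu_0+\sum_{n,j}r_{n,j}^\alpha\delta_{z_{n,j}}$ has the required property. In the $\sigma$-finite case, add small positive multiples of countably many such measures.
\end{proof}

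For a finite signed measure $\mu$ on $\R$, with total variation $\|\mu\|$, we use the maximal function and the weak type inequality
\begin{equation}\label{weak}
\mu^*(t)=\sup_{h>0}\frac{|\mu|([t-h,t+h])}{h},\qquad m(\{\mu^*>\lambda\})\le\frac{4\|\mu\|}{\lambda}.
\end{equation}
The next lemma shows what is gained from the inequality $\alpha<d$.

\begin{lem}\label{lema2}
There is a constant $C_0=C_0(d)$, and for each $0<p<1$ there is a number $0<\kappa\le1/16$ depending only on $p,d,\alpha$, with the following property. Let $B=B(y,s)$ and $\theta>0$ satisfy $\nu(B)\le\theta s^\alpha$, and put $\rho=\kappa s$. Then there are a point $a\in\frac14B$ and a set $T\subset(\rho,2\rho)$ with $m(T)>(1-p)\rho$ such that, whenever $t\in T$, $y'\in B(a,t)$, $r>0$ and $r\ge t-|y'-a|$, one has
\begin{align}
\nu(B\cap B(y',r))&\le C_0\theta r^\alpha,\label{dens1}\\
\nu(B(y',r))&\le\tfrac14\theta r^\alpha\qquad\text{if }r\le2\rho.\label{dens2}
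\end{align}
\end{lem}

\begin{proof}
By the Hardy--Littlewood weak type inequality in $\Rd$, applied to the restriction of $\nu$ to $B$, there is $a\in\frac14B$ such that
\begin{equation}\label{HL}
\nu(B\cap B(a,r))\le C\theta s^\alpha(r/s)^d,\qquad r>0 .
\end{equation}
Using \eqref{HL} for $r\le s$ and the hypothesis for $r>s$, we get $\nu(B\cap B(a,r))\le C\theta r^\alpha$ for all $r>0$. If $r\ge2\rho$, then $B(y',r)\subset B(a,2r)$ and \eqref{dens1} follows. So it is enough to prove \eqref{dens2}.

Note that $B(a,4\rho)\subset\frac12B$. Let $\mu$ be the image under $z\mapsto|z-a|$ of the restriction of $\nu$ to $B(a,4\rho)$. By \eqref{HL}, $\|\mu\|\le C\theta\kappa^{d-\alpha}\rho^\alpha$. Let $T$ be the set of $t\in(\rho,2\rho)$ with $\mu^*(t)\le8\|\mu\|/(p\rho)$. By \eqref{weak}, $m(T)\ge(1-p/2)\rho$. Let $t,y',r$ be as in the statement, with $r\le2\rho$. Every $z\in B(y',r)$ lies in $B(a,4\rho)$ and satisfies $t-2r\le|z-a|\le t+r$. Since $\alpha\le1$,
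$$\nu(B(y',r))\le2r\mu^*(t)\le Cp^{-1}\kappa^{d-\alpha}\theta\,r\rho^{\alpha-1}\le Cp^{-1}\kappa^{d-\alpha}\theta r^\alpha .$$
This gives \eqref{dens2} if $\kappa$ is small enough.
\end{proof}

\section{Theorem~\ref{teo1}}

A finite measure $\nu$ on $\Rd$ is fixed in this section. A vector $v$ is a supergradient of $f$ at $x$ if $f(x+h)\le f(x)+\langle v,h\rangle+o(|h|)$ as $h\to0$. We begin with three simple consequences of the hypotheses on $Sf$.

\begin{lem}\label{lema3}
Let $f$ be continuous on a nonempty open set $U$ and let $x\in U$.
\begin{enumerate}[(a)]
\item If $Sf(x)>-\infty$ and $\limsup_{h\to0}(f(x+h)-f(x))/|h|<\infty$, then $x\in E(f)$.
\item If $Sf(x)\ge0$ and $v$ is a supergradient of $f$ at $x$, then $x\in D(f)$ and $\nabla f(x)=v$.
\item If $Sf>-\infty$ on $U$, there are a ball $B^*\subset U$ and a constant $M>0$ such that $\osc_{B(y,r)}f\le Mr$ whenever $B(y,r)\subset B^*$ and $f\le f(y)$ on $B(y,r)$.
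\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from the identity
\begin{equation}\label{refl}
f(x+h)-f(x)=\Delta_2f(x,h)-(f(x-h)-f(x)).
\end{equation}
For (c), take $B(x_0,2r_0)\subset U$. The closed sets
$$\{y\in B(x_0,r_0):\ \Delta_2f(y,h)\ge-n|h|\ \text{ for }|h|\le r_0/n\},\qquad n\ge1,$$
cover $B(x_0,r_0)$. By Baire's theorem one of them, with index $n=M$ say, contains a ball $B^*$, whose radius we may take smaller than $r_0/M$. If $B(y,r)$ is as in the statement, \eqref{refl} gives $-M|h|\le f(y+h)-f(y)\le0$ for $|h|\le r$.
\end{proof}

We now describe one step of the construction. Let $B=B(y,s)$ and $\theta>0$ satisfy $\nu(B)\le\theta s^\alpha$, and let $f$ be continuous on $B$. A triple $(y',b,v')$, where $y',v'\in\Rd$ and $b\ge0$, is called a \emph{successor} of $(B,\theta)$ if the following conditions hold.
\begin{enumerate}
\item[(S1)] There is $r_0>b$ such that $B(y',r_0)\subset\frac12B$ and $\nu(B(y',r))\le\frac14\theta r^\alpha$ for all positive $r\in[b,r_0]$.
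\item[(S2)] $\nu(B\cap B(y',r))\le C_0\theta r^\alpha$ for all positive $r\ge b$.
\item[(S3)] The vector $v'$ is a supergradient of $f$ at $y'$. If $b>0$, then $v'=0$ and $f\le f(y')$ on $B(y',b)$.
\end{enumerate}
Successors are produced as follows. Given $p$, take $\rho$, $a$ and $T$ from Lemma~\ref{lema2} and consider the continuous nondecreasing function
\begin{equation}\label{G}
G(t)=\max_{B(a,t)}f,\qquad0\le t\le4\rho .
\end{equation}
It has a finite derivative almost everywhere.

\begin{lem}\label{lema4}
Suppose that $t\in T$ and that $G$ is differentiable at $t$. Choose $y'\in B(a,t)$ with $f(y')=G(t)$ and put
$$b=t-|y'-a|,\qquad v'=G'(t)\,\frac{y'-a}{t}.$$
Then $(y',b,v')$ is a successor of $(B,\theta)$, and $|v'|=G'(t)$.
\end{lem}

\begin{proof}
Lemma~\ref{lema2} gives (S1), with $r_0=2\rho$, and (S2). If $b>0$, then $B(y',b)\subset B(a,t)$, and $G$ is constant on $[t-b,t]$, so that $G'(t)=0$. If $b=0$, we have $f(z)\le G(|z-a|)$ near $y'$, with equality at $y'$, and the right hand side is differentiable at $y'$ with gradient $v'$.
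\end{proof}

The parameter $t$ will be selected in two ways. The first one is suited to balls on which $f$ oscillates little.

\begin{prop}\label{propo1}
Let $f$ be continuous on $B=B(y,s)$. Assume that $\nu(B)\le\theta s^\alpha$ and $\osc_Bf\le\varepsilon s$, where $\theta,\varepsilon>0$. Then $(B,\theta)$ has a successor $(y',b,v')$ such that $|v'|\le C\varepsilon$ and
$$f(z)-f(y')\le C\varepsilon|z-y'|,\qquad z\in B .$$
\end{prop}

\begin{proof}
Take $p=1/2$ and let $\mu$ be the Stieltjes measure $dG$ on $[0,4\rho]$. Then $\|\mu\|\le\varepsilon s=\varepsilon\rho/\kappa$. By \eqref{weak} there is $t\in T$ at which $G$ is differentiable and $\mu^*(t)\le8\varepsilon/\kappa$. For the successor given by Lemma~\ref{lema4} we have $|v'|=G'(t)\le\mu^*(t)$. If $|z-y'|\le\rho$, then
$$f(z)-f(y')\le G(t+|z-y'|)-G(t)\le\mu^*(t)|z-y'| .$$
For the other points $z\in B$ we have $f(z)-f(y')\le\varepsilon s\le\varepsilon|z-y'|/\kappa$.
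\end{proof}

The second one is used near a point of differentiability. It allows the gradient to move only as much as its norm decreases, and this will force the gradients to converge. The square root in (b) below is inspired by the mean value estimate in Preiss's theorem on the differentiability of Lipschitz functions \cite{Pr}.

\begin{prop}\label{propo2}
Let $f$ be continuous near $y$ and differentiable at $y$, with $\nabla f(y)=v$. Let $\theta,\delta>0$ and assume that $\nu(B(y,s))\le\theta s^\alpha$ for all small $s$. If $s$ is small enough and $B=B(y,s)$, then $(B,\theta)$ has a successor $(y',b,v')$ such that
\begin{enumerate}[(a)]
\item $|v'-v|\le|v|-|v'|+\delta$.
\item For every $z\in B$,
$$f(z)-f(y')-\langle v,z-y'\rangle\le\big(100\sqrt{|v|\,|v'-v|}+\delta\big)|z-y'| .$$
\end{enumerate}
\end{prop}

\begin{proof}
If $v=0$, then $\osc_Bf=o(s)$ and it suffices to apply Proposition~\ref{propo1} with $C\varepsilon\le\delta/2$. Otherwise we divide $f$ and $\delta$ by $|v|$ and assume that $|v|=1$. There are three steps.

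\medskip

1. \textsl{The function $G$ is almost affine.}

Fix $0<\eta<1$ with $66\eta\le\delta$. Let $\kappa$ correspond to $p=\eta/8$ in Lemma~\ref{lema2}, and let $\rho=\kappa s$. Since $\kappa$ does not depend on $s$, for all small $s$ we have
\begin{equation}\label{flat}
|f(z)-f(w)-\langle v,z-w\rangle|\le\eta^2\rho,\qquad z,w\in B .
\end{equation}
Take $a$ and $T$ from Lemma~\ref{lema2}, and $G$ as in \eqref{G}. Then
\begin{equation}\label{Gflat}
|G(t)-f(a)-t|\le\eta^2\rho,\qquad0\le t\le4\rho .
\end{equation}
Let $\mu$ be the restriction to $I=[\rho,2\rho]$ of the signed measure $dG-dt$, and write the mass of its negative part as $\tau\rho$. Since $G$ is nondecreasing,
\begin{equation}\label{tau}
\tau\rho=\int_I(1-G')^+\,dm=\int_0^1m(\{t\in I:G'(t)<1-\lambda\})\,d\lambda .
\end{equation}
By \eqref{Gflat}, $|\mu(I)|\le2\eta^2\rho$. Hence $\|\mu\|=\mu(I)+2\tau\rho\le4\rho\max\{\eta,\tau\}$.

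\medskip

2. \textsl{Choosing $t$.}

Let $W$ be the set of $t\in I$ at which $G$ is differentiable and
\begin{equation}\label{W}
G'(t)\le1+32\eta,\qquad\mu^*(t)\le64|1-G'(t)|^{1/2}+32\eta .
\end{equation}
We claim that $m(W)\ge\eta\rho/4$. If $\tau\le\eta$, then \eqref{weak} shows that $\mu^*\le32\eta$ on at least half of $I$, and the claim follows because $|G'-1|\le\mu^*$ almost everywhere on $I$. Suppose that $\tau>\eta$. As $\int_0^1(2\sqrt\lambda)^{-1}d\lambda=1$, by \eqref{tau} there is $0<\lambda<1$ with
$$m(\{t\in I:G'(t)<1-\lambda\})\ge\frac{\tau\rho}{2\sqrt\lambda}.$$
By \eqref{weak}, $m(\{\mu^*>64\sqrt\lambda\})\le\tau\rho/(4\sqrt\lambda)$. The points of the first set which are not in the second belong to $W$, and the claim follows again.

Since $m(I\setminus T)<\eta\rho/8$, we can choose $t\in W\cap T$ at distance at least $\eta\rho/16$ from both endpoints of $I$. Let $(y',b,v')$ be the successor given by Lemma~\ref{lema4}.

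\medskip

3. \textsl{The estimates.}

Let $z\in B$ and $h=z-y'$. If $|h|\ge\eta\rho/16$, then (b) follows from \eqref{flat}, because $\eta^2\rho\le16\eta|h|$. So in proving (b) we may assume that $|h|<\eta\rho/16$, and then $[t-|h|,t+|h|]\subset I$.

Suppose first that $b>0$. Then $v'=0$ and (a) is clear. Also $G'(t)=0$, so $\mu^*(t)\le96$ and
$$f(z)-f(y')\le G(t+|h|)-G(t)\le97|h| .$$
Since $|v|=|v'-v|=1$, this gives (b).

Suppose now that $b=0$. Then $u=(y'-a)/t$ is a unit vector and $v'=G'(t)u$. By \eqref{Gflat} and \eqref{flat},
$$t-\eta^2\rho\le f(y')-f(a)\le t\langle v,u\rangle+\eta^2\rho .$$
Thus $1-\langle v,u\rangle\le2\eta^2$, that is, $|u-v|\le2\eta$. With the first inequality in \eqref{W} we get
$$|v'-v|\le|1-G'(t)|+2\eta\le1-G'(t)+66\eta ,$$
which proves (a). Next,
$$|z-a|-t=|tu+h|-t\le\langle u,h\rangle+\frac{|h|^2}{2t}\le\langle v,h\rangle+3\eta|h| ,$$
and therefore
$$f(z)-f(y')\le G(|z-a|)-G(t)\le\langle v,h\rangle+(3\eta+\mu^*(t))|h| .$$
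As $|1-G'(t)|=\big||v|-|v'|\big|\le|v'-v|$, the second inequality in \eqref{W} proves (b).
\end{proof}

The next lemma transfers estimates from a sequence of balls to their common point.

\begin{lem}\label{lema5}
Let $B_k=B(y_k,s_k)$ satisfy $B_{k+1}\subset\frac12B_k$ for $k\ge0$, and let $x$ be the point of $\bigcap B_k$.
\begin{enumerate}[(a)]
\item If $\nu(B_k\cap B(y_{k+1},r))\le\beta_kr^\alpha$ for $r\ge s_{k+1}$, where $\beta_k\to0$, then $\Theta(\nu,x)=0$.
\item Let $g$ be continuous on $B_0$. If, for all $k\ge1$, we have $\osc_{B_k}g\le\varepsilon_ks_k$ and $g(z)-g(y_{k+1})\le\varepsilon_k|z-y_{k+1}|$ on $B_k$, then
$$\limsup_{z\to x}\frac{g(z)-g(x)}{|z-x|}\le4\limsup_{k\to\infty}\varepsilon_k .$$
\end{enumerate}
\end{lem}

\begin{proof}
We have $x\in\frac12B_k$ for all $k$. If $s_{k+1}/2\le r\le s_k/2$, then $B(x,r)\subset B_k\cap B(y_{k+1},2r)$, which gives (a). If $z\in B_k\setminus B_{k+1}$, then $s_{k+1}\le|z-y_{k+1}|\le2|z-x|$, and so
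$$g(z)-g(x)\le\varepsilon_k|z-y_{k+1}|+\varepsilon_{k+1}s_{k+1}\le2(\varepsilon_k+\varepsilon_{k+1})|z-x| .$$
This gives (b).
\end{proof}

In view of Lemma~\ref{lema1}, Theorem~\ref{teo1} is a consequence of the case $\alpha=1$ of the following result.

\begin{prop}\label{propo3}
Let $f$ be continuous on a nonempty open set $U\subset\Rd$ and let $\nu$ be a finite measure.
\begin{enumerate}[(a)]
\item If $Sf>-\infty$ on $U$, there is $x\in E(f)$ with $\Theta(\nu,x)\le1/4$.
\item If $Sf\ge0$ on $U$, there is $x\in D(f)$ with $\Theta(\nu,x)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $B^*$ and $M$ from Lemma~\ref{lema3}(c). Dividing $f$ by $M$, we assume that $M=1$. For small $s$ the ball $B^*$ contains at least a fixed multiple of $s^{-d}$ disjoint balls of radius $s$. Since $\alpha<d$, there is a ball $B_0=B(y_0,s_0)\subset B^*$ with $\nu(B_0)\le s_0^\alpha$. Put $\theta_0=1$.

To prove (a), let $\theta_k=4^{-k}$. Given $B_k=B(y_k,s_k)$ with $\nu(B_k)\le\theta_ks_k^\alpha$, take a successor $(y_{k+1},b_{k+1},v_{k+1})$ of $(B_k,\theta_k)$ from Proposition~\ref{propo1}. If $b_{k+1}=0$, the point $x=y_{k+1}$ has the required properties, by (S1), (S3) and Lemma~\ref{lema3}(a). Otherwise we continue with $s_{k+1}=b_{k+1}$, as (S1) allows. By Lemma~\ref{lema3}(c), Proposition~\ref{propo1} can be applied with $\varepsilon=1$ for every $k\ge1$. So, if the process never stops, Lemmas~\ref{lema5} and~\ref{lema3}(a) show that the point $x$ of $\bigcap B_k$ belongs to $E(f)$ and has $\Theta(\nu,x)=0$.

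The proof of (b) takes four steps.

\medskip

1. \textsl{The construction.}

Let $(y_1,b_1,v_1)$ be any successor of $(B_0,\theta_0)$. Let $k\ge1$, and suppose that a successor $(y_k,b_k,v_k)$ of $(B_{k-1},\theta_{k-1})$ has been chosen. We define a ball $B_k=B(y_k,s_k)\subset\frac12B_{k-1}$, a number $\theta_k>0$ with $\nu(B_k)\le\theta_ks_k^\alpha$, and a successor $(y_{k+1},b_{k+1},v_{k+1})$ of $(B_k,\theta_k)$. The index $k$ is of one of three types.

\smallskip

\emph{Type I: $b_k=0$.} By Lemma~\ref{lema3}(b), $f$ is differentiable at $y_k$ with gradient $v_k$. Put $\theta_k=\theta_{k-1}/2$. By (S1), Proposition~\ref{propo2} applies at $y_k$ with $\theta=\theta_k$ and $\delta=2^{-k}$. We take the successor it provides, for a radius $s_k$ so small that also $B_k\subset\frac12B_{k-1}$ and
\begin{equation}\label{osc1}
\osc_{B_k}\big(f-\langle v_k,\cdot\rangle\big)\le2^{-k}s_k .
\end{equation}

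\smallskip

In the other two types $b=b_k>0$, so $v_k=0$ and $f\le f(y_k)$ on $B(y_k,b)$. For $0<r\le b$ let $\Omega(r)=\osc_{B(y_k,r)}f$. This function is continuous, and $\Omega(r)\le r$ by Lemma~\ref{lema3}(c). Put $\omega=\Omega(b/2)/b$.

\smallskip

\emph{Type II: $b_k>0$ and $\omega^3\le\theta_{k-1}$.} Put $s_k=b/2$ and $\theta_k=\theta_{k-1}/2$. By (S1), $\nu(B(y_k,b))\le\frac14\theta_{k-1}b^\alpha\le\theta_ks_k^\alpha$. Moreover $\osc_{B_k}f=2\omega s_k\le3\theta_k^{1/3}s_k$.

\smallskip

\emph{Type III: $b_k>0$ and $\omega^3>\theta_{k-1}$.} The function $\Omega(r)^2/r$ tends to $0$ with $r$, so it attains its maximum over $(0,b/2]$ at some point $R$. Put
$$s_k=R/16,\qquad\theta_k=\Omega(R)/R .$$
From $R\ge\Omega(R)^2/R\ge2\omega^2b$ we get $b/s_k\le8/\omega^2$ and $\theta_k^2\ge2\omega^2b/R\ge4\omega^2$. Hence, by (S1),
$$\nu(B(y_k,b))\le\frac{\theta_{k-1}}4\,\frac b{s_k}\,s_k^\alpha\le2\omega s_k^\alpha\le\theta_ks_k^\alpha .$$
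The choice of $R$ also gives
\begin{equation}\label{quarter}
\osc_{B_k}f\le\Omega(R)/4=4\theta_ks_k .
\end{equation}

\smallskip

Let $\gamma_k=4(\theta_k+\theta_k^{1/3})$. For types II and III we have $\osc_{B_k}f\le\gamma_ks_k$, and we take the successor given by Proposition~\ref{propo1} with $\varepsilon=\gamma_k$. This completes the induction. For all three types,
\begin{equation}\label{chain}
\nu(B_{k-1}\cap B(y_k,r))\le(C_0\theta_{k-1}+\theta_k)r^\alpha,\qquad r\ge s_k .
\end{equation}
Indeed, for $r\ge b_k$ this follows from (S2), and for $s_k\le r<b_k$ from the bound $\nu(B(y_k,b_k))\le\theta_ks_k^\alpha$. Let $x$ be the point of $\bigcap B_k$.

\medskip

2. \textsl{The numbers $\theta_k$ tend to $0$.}

Let $k$ be of type III, and keep the notation above. Choose $w\in B(y_k,R)$ with $f(w)=f(y_k)-\Omega(R)$, and let $h=w-x$. Since $|x-y_k|\le R/16$, we have $|h|\le2R\le s_{k-1}$ and $x-h\in B(y_k,b)$. Thus $f(x-h)\le f(y_k)$, while $f(x)\ge f(y_k)-\Omega(R)/4$ by \eqref{quarter}. It follows that $h\ne0$ and
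$$\Delta_2f(x,h)\le-\tfrac12\Omega(R)\le-\tfrac14\theta_k|h| .$$
Because $Sf(x)\ge0$, for each $\beta>0$ only finitely many indices of type III have $\theta_k>\beta$. For the other types $\theta_k=\theta_{k-1}/2$. So $\theta_k\le\max\{\beta,\theta_{k-1}/2\}$ for all large $k$, and we conclude that $\theta_k\to0$ and $\gamma_k\to0$. By \eqref{chain} and Lemma~\ref{lema5}(a), $\Theta(\nu,x)=0$.

\medskip

3. \textsl{The vectors $v_k$ converge.}

If $k$ is of type II or III, then $|v_{k+1}|\le C\gamma_k$. If $k$ is of type I, then
\begin{equation}\label{tele}
|v_{k+1}-v_k|\le|v_k|-|v_{k+1}|+2^{-k},
\end{equation}
and in particular $|v_{k+1}|\le|v_k|+2^{-k}$. If all large indices are of type I, summing \eqref{tele} gives $\sum|v_{k+1}-v_k|<\infty$. Otherwise, for large $j$ let $k(j)$ be the last index before $j$ which is not of type I. Then $k(j)\to\infty$ and $|v_j|\le C\gamma_{k(j)}+2^{-k(j)}\to0$. In both cases $v_k$ tends to a limit $v$.

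\medskip

4. \textsl{Differentiability at $x$.}

By \eqref{osc1} and Proposition~\ref{propo2}(b) for type I, and by Proposition~\ref{propo1} for the other types, the function $g=f-\langle v,\cdot\rangle$ satisfies the hypotheses of Lemma~\ref{lema5}(b) with
$$\varepsilon_k=C\gamma_k+100\sqrt{|v_k|\,|v_{k+1}-v_k|}+2^{-k}+2|v_k-v| .$$
Since $\varepsilon_k\to0$, the vector $v$ is a supergradient of $f$ at $x$. Lemma~\ref{lema3}(b) shows that $x\in D(f)$. This proves the Proposition, and with it Theorem~\ref{teo1}.
\end{proof}

\section{Theorem~\ref{teo2}}

Let $d\ge2$. The function in part (a) will be a sum $F=\sum_{k\ge1}g_k$ of $2$-Lipschitz functions, each of them the upper envelope of a family of thin pyramids. The faces of the pyramids will be in general position. As a result, a point outside countably many lines lies on at most $d-2$ creases of all the functions $g_k$ together. Near such a point the gradients of a partial sum span a proper subspace, and the gradient of the next term can be taken almost orthogonal to all of them. Paragraphs 1 to 6 contain the proof of (a), and paragraph 7 the proof of (b).

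\medskip

\noindent\textbf{1.} Let $e_1,\dots,e_d$ be the canonical basis. Take $x\in\Rd$, a vector $e\in\Q^d$ with $5/4\le|e|\le7/4$, a rational number $0<\eta\le1/4$ and a number $c>0$. Let $p_1,\dots,p_{4d}$ be the vectors $\pm e\pm\eta e_i$, with independent signs. They are rational and $1\le|p_l|\le2$. A \emph{pyramid} with data $(x,e,\eta,c)$ is a function
$$P=\min_{1\le l\le4d}A_l,\qquad A_l(z)=c_l+\langle p_l,z-x\rangle ,$$
where the $c_l$ are any numbers in $[c,2c]$. The affine functions $A_l$ are the \emph{faces} of $P$, and the set $\{P\ge0\}$ is its \emph{base}. The function $P$ is $2$-Lipschitz and
\begin{equation}\label{pyr}
c-2|z-x|\le P(z)\le2c-\eta d^{-1/2}|z-x| .
\end{equation}
So $P(z)>0$ if $|z-x|<c/2$, and the base shrinks to $x$ as $c\to0$.

\medskip

\noindent\textbf{2.} We shall define open sets $\Rd=U_0\supset U_1\supset\cdots$ and countable families of pyramids $\PP_1,\PP_2,\dots$ with the following properties.
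\begin{enumerate}[(i)]
\item The bases of the pyramids of $\PP_k$ are contained in $U_{k-1}$ and form a locally finite family in $U_{k-1}$. At each point of $U_{k-1}$ some pyramid of $\PP_k$ is positive.
\item The numbers $A(0)$, where $A$ runs over all the faces of all the pyramids of all the families, are linearly independent over $\Q$.
\end{enumerate}
Suppose that $\PP_1,\dots,\PP_k$ and $U_0,\dots,U_{k-1}$ are given. The function
$$g_k=\max\Big\{0,\ \sup_{P\in\PP_k}P\Big\}$$
is $2$-Lipschitz on $\Rd$, positive on $U_{k-1}$ and zero elsewhere. For $x\in U_{k-1}$, let $\A_k(x)$ be the set of faces $A$ of pyramids $P\in\PP_k$ such that $A(x)=P(x)=g_k(x)$. By (i) and continuity, $\A_k(x)$ is finite and nonempty, and
\begin{equation}\label{usc}
\A_k(z)\subset\A_k(x)\quad\text{for all $z$ close enough to $x$.}
\end{equation}
In particular, $g_k$ is affine near $x$ if $\A_k(x)$ has only one element. We put
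$$n_k(x)=\sum_{j=1}^k(\#\A_j(x)-1),\qquad U_k=\{x\in U_{k-1}:n_k(x)\le d-2\}.$$
The set $U_k$ is open by \eqref{usc}. For $x\in U_k$ let
$$V_k(x)=\{\nabla A_1+\dots+\nabla A_k:\ A_j\in\A_j(x)\},\qquad V_0(x)=\{0\}.$$
This finite subset of $\Q^d$ lies in an affine subspace of dimension at most $n_k(x)\le d-2$. Hence it spans a proper linear subspace.

For $k\ge0$, call an open ball \emph{$k$-good} if it is contained in $U_k$ and at most $d-2$ of the functions $g_1,\dots,g_k$ fail to be affine on it. Let $\rho_k(x)$ be the supremum of the radii $r\le2^{-k}$ of the $k$-good balls centered at $x$, with $\rho_k(x)=0$ if there are none. By \eqref{usc}, $\rho_k$ is positive exactly on $U_k$. An open ball inside a $k$-good ball is $k$-good, so $\rho_k$ is $1$-Lipschitz. Also $\rho_k\le\rho_{k-1}$ for $k\ge1$.

\medskip

\noindent\textbf{3.} We now construct $\PP_{k+1}$, for $k\ge0$. For each $x\in U_k$ choose $e(x)\in\Q^d$ orthogonal to $V_k(x)$, with $5/4\le|e(x)|\le7/4$. Next choose a rational $0<\eta(x)\le1/4$ such that $\eta(x)|v|\le1/4$ for all $v\in V_k(x)$. Finally, using \eqref{pyr} and \eqref{usc}, choose $0<c(x)\le2^{-k}\rho_k(x)/4$ so small that every point $z$ in the base of any pyramid with data $(x,e(x),\eta(x),c(x))$ satisfies
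\begin{equation}\label{base}
|z-x|\le\rho_k(x)/2,\qquad V_k(z)\subset V_k(x).
\end{equation}
The set $U_k$ is the union of the compact sets $\{x\in Q:2^{-n-1}\le\rho_k(x)\le2^{-n}\}$, where $n\ge0$ and $Q$ is a closed unit cube with integer vertices. Cover each of them by finitely many open balls with centers $x$ in that set and radii $c(x)/2$. For each center $x$, put in $\PP_{k+1}$ one pyramid with data $(x,e(x),\eta(x),c(x))$. By \eqref{base}, a base coming from $(n,Q)$ lies in $U_k$, within distance $1$ of $Q$, and $\rho_k\le2^{1-n}$ on it. So (i) holds.

To obtain (ii), list the countably many new faces and choose their constants $c_l$ one after another. Each time $A(0)$ ranges over an interval, and it only has to avoid the rational span of the values chosen before, which is countable.

Let $z$ be in the base of the pyramid $P$ attached to $x$. By \eqref{pyr} and \eqref{base}, $P(z)\le2^{-k}\rho_k(x)/2\le2^{-k}\rho_k(z)$. Hence $0\le g_{k+1}\le2^{-k}\rho_k$ on $\Rd$. From \eqref{base} and the choice of $e(x)$ and $\eta(x)$ we also get
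\begin{equation}\label{orth}
|\langle v,\nabla A\rangle|\le1/4,\qquad z\in U_k,\ v\in V_k(z),\ A\in\A_{k+1}(z).
\end{equation}
This completes the induction. Let $F=\sum_{k\ge1}g_k$. The remainders $R_k=\sum_{j>k}g_j$ satisfy
\begin{equation}\label{tail}
0\le R_k\le2\rho_k\le2^{1-k},\qquad k\ge0,
\end{equation}
so $F$ is bounded and continuous.

\medskip

\noindent\textbf{4.} Let us check that $F\in\Lambda_*(\Rd)$. Given $x$ and $h\ne0$, let $k\ge0$ be the first integer with $\rho_k(x)\le|h|$. On $B(x,|h|)$ we have $\rho_k\le2|h|$, so \eqref{tail} gives $|\Delta_2R_k(x,h)|\le8|h|$. If $k\ge1$, then $B(x,|h|)$ lies in a $(k-1)$-good ball. Thus at most $d-1$ of the numbers $\Delta_2g_j(x,h)$, $1\le j\le k$, are different from $0$, and each has modulus at most $4|h|$. Therefore $\|F\|_*\le4d+4$.

\medskip

\noindent\textbf{5.} Next we show that $Z=\Rd\setminus\bigcap_kU_k$ is contained in countably many lines. Let $x\in U_{k-1}\setminus U_k$ and fix $A_j\in\A_j(x)$ for $1\le j\le k$. The affine functions
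\begin{equation}\label{diff}
A-A_j,\qquad A\in\A_j(x)\setminus\{A_j\},\quad1\le j\le k,
\end{equation}
vanish at $x$, and there are $n_k(x)\ge d-1$ of them. Their gradients are linearly independent. Indeed, these gradients are rational, so otherwise a nontrivial rational combination of the functions \eqref{diff} would be constant. It would vanish at $x$, hence at $0$, against (ii). So the common zero set of the functions \eqref{diff} is a line or a point. There are only countably many finite sets of differences of faces, and the assertion follows.

\medskip

\noindent\textbf{6.} To finish the proof of (a) we show that $E(F)\subset Z$. Let $x\in\bigcap_kU_k$. Fix $A_j\in\A_j(x)$ for every $j\ge1$, and put $v_k=\nabla A_1+\dots+\nabla A_k$. By \eqref{orth},
$$|v_{k+1}|^2=|v_k|^2+2\langle v_k,\nabla A_{k+1}\rangle+|\nabla A_{k+1}|^2\ge|v_k|^2+\tfrac12 ,$$
so $|v_k|\to\infty$. Let $r=\rho_k(x)/2$ and $h=rv_k/|v_k|$. The ball $B(x,r)$ lies in a $k$-good ball. If $g_j$ is affine on $B(x,r)$ and $\A_j(x)=\{A_j\}$, then $g_j=A_j$ on $B(x,r)$. This is the case for all but at most $2(d-2)$ of the indices $j\le k$. For each remaining index, $g_j(x+h)-g_j(x)$ differs from $\langle\nabla A_j,h\rangle$ by at most $4r$. By \eqref{tail}, $R_k(x+h)-R_k(x)\ge-4r$. Adding up,
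$$\frac{F(x+h)-F(x)}{|h|}\ge|v_k|-8d .$$
Since $0<|h|\le2^{-k}$ and $k$ is arbitrary, $x\notin E(F)$.

\medskip

\noindent\textbf{7.} We turn to (b). For a bounded continuous function $f$ and an integer $N\ge1$, let
$$K_N(f)=\{x\in B(0,N):\ |f(x+h)-f(x)|\le N|h|\ \text{ for all }h\in\Rd\}.$$
These compact sets increase with $N$, and their union is $E(f)$. Let $\mathcal G_N$ be the class of bounded continuous $f$ for which $K_N(f)$ can be covered by open balls $O_j$ with $\diam O_j<1/N$ and $\sum_j\varphi(\diam O_j)<1/N$. If $f\in\bigcap_N\mathcal G_N$, then $H^\varphi(E(f))=0$. By Baire's theorem, it is enough to prove that $\mathcal G_N\cap\lambda_*(\Rd)$ is open and dense in $\lambda_*(\Rd)$.

The class $\mathcal G_N$ is open even for the uniform norm. To see this, let $O\supset K_N(f)$ be open and let $f_n\to f$ uniformly. If there were points $x_n\in K_N(f_n)\setminus O$ for infinitely many $n$, a limit point of them would belong to $K_N(f)\setminus O$. Hence $K_N(f_n)\subset O$ for large $n$.

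For the density, write $f_t$ for the convolution of $f$ with a standard mollifier at scale $t$. If $f$ is bounded, then $f_t$ is Lipschitz and belongs to $\lambda_*(\Rd)$. Functions in $\Lambda_*(\Rd)$ are uniformly continuous \cite[Chapter~V]{S}, so for them $f_t\to f$ uniformly as $t\to0$. If $f\in\lambda_*(\Rd)$, we also have $\|f-f_t\|_*\to0$, because
$$|\Delta_2(f-f_t)(x,h)|\le\min\Big\{2\sup_z|\Delta_2f(z,h)|,\ 4\|f-f_t\|_\infty\Big\}.$$
Thus it suffices to approximate a Lipschitz function $g\in\lambda_*(\Rd)$.

Let $\varepsilon>0$. By (a), the set $E(g+\varepsilon F)=E(F)$ is covered by countably many unit segments. For $0<r<1$ a unit segment can be covered by at most $3/r$ open balls of diameter $r$. Since $\liminf_{r\to0}\varphi(r)/r=0$, it follows that $g+\varepsilon F\in\mathcal G_N$. As $\mathcal G_N$ is open for the uniform norm, $g+\varepsilon F_t\in\mathcal G_N\cap\lambda_*(\Rd)$ for small $t$. The distance in $\lambda_*(\Rd)$ from this function to $g$ is at most $\varepsilon(\|F\|_\infty+\|F\|_*)$. Theorem~\ref{teo2} is proved. \qed

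\section{Projections}

A lower bound for second differences, unlike the Zygmund condition itself, survives the operation of maximizing over some of the variables. This standard operation of nonsmooth analysis allows us to apply Proposition~\ref{propo3} to projections.

\begin{thm}\label{teo3}
Let $f$ be continuous on a nonempty open set $U\subset\Rd$, $d\ge1$, and let $\pi$ be the orthogonal projection onto a subspace of dimension $n\ge1$.
\begin{enumerate}[(a)]
\item If $Sf>-\infty$ on $U$, then $\pi(E(f))$ has Hausdorff dimension $1$ when $n=1$, and infinite length when $n\ge2$.
\item If $Sf\ge0$ on $U$, then $\pi(D(f))$ has Hausdorff dimension $1$ when $n=1$, and does not have $\sigma$-finite length when $n\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
If $n=d\ge2$ this is Theorem~\ref{teo1}. If $n=d=1$ it follows from Proposition~\ref{propo3} and Lemma~\ref{lema1}, used for every $\alpha<1$. Let $n<d$. After a rigid motion we may assume that $\pi(x,y)=x$ for $(x,y)\in\R^n\times\R^{d-n}$, and that $U$ contains $X\times Y$, where $X\subset\R^n$ and $Y\subset\R^{d-n}$ are the closed balls of radius $r$ about the origin. Choose $L$ with $Lr^2>\osc_{X\times Y}f$, and define on the interior of $X$ the continuous function
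$$g(x)=\max_{y\in Y}\big(f(x,y)-L|y|^2\big).$$
Fix $x$ and a point $y$ at which the maximum is attained. By the choice of $L$, the point $y$ is interior to $Y$. For small $h\in\R^n$ and $k\in\R^{d-n}$ we have
\begin{gather*}
\Delta_2g(x,h)\ge\Delta_2f\big((x,y),(h,0)\big),\\
f(x+h,y+k)-f(x,y)\le g(x+h)-g(x)+L(|y+k|^2-|y|^2).
\end{gather*}
The first inequality gives $Sg(x)\ge Sf(x,y)$, so $g$ satisfies the same hypothesis as $f$. The second one and Lemma~\ref{lema3} give $E(g)\subset\pi(E(f))$ in case (a), and $D(g)\subset\pi(D(f))$ in case (b). It remains to apply to $g$ the case already proved.
\end{proof}

For $n=1$ one cannot conclude that the projection has positive length. This is seen by taking $f(x)=f_1(x_1)$, where $f_1\in\lambda_*(\R)$ and $m(E(f_1))=0$. For $n=d=1$, Theorem~\ref{teo3} extends Makarov's theorem: every continuous function on an interval which is smooth in the sense of Zygmund is differentiable on a set of Hausdorff dimension $1$.

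\end{document}
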